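\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Fr}{\operatorname{Fr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Semistable properly $3$-realizable groups]
{A short proof of the classification of $1$-ended semistable
properly $3$-realizable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of a theorem of C\'ardenas, Lasheras,
Quintero and Roy: a $1$-ended properly $3$-realizable group which is semistable
at infinity has a telescopic fundamental pro-group, and lies in the proper
$2$-equivalence class of exactly one of $\Z^3$, $\Z^2$ and $\F_2\times\Z$. The
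argument needs neither the Poincar\'e Conjecture, nor the Brin--Thickstun
structure theory of non-compact $3$-manifolds, nor the theorems of Farrell and
Bowditch on the second cohomology of a group. Freeness at infinity comes from
the loop theorem and a duality computation of cohomological dimension, and the
possible ranks are found by an elementary argument with three rays.
\end{abstract}

\maketitle

\section{Introduction}

Finitely presented groups may be compared through the topology at infinity of
the complexes on which they act. In \cite{CLQR}, C\'ardenas, Lasheras, Quintero
and Roy turned this comparison into an equivalence relation, and proved that the
$1$-ended semistable groups which can be modelled on a $3$-manifold fall into
just three classes. Our purpose is to simplify the proof of that result. We
first fix the terminology, for which \cite{Geo} is the standard reference.

Let $Y$ be a connected, $1$-ended, locally finite complex with a proper base
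ray. Its \emph{fundamental pro-group} is the tower
$\pi_1(Y_0)\leftarrow\pi_1(Y_1)\leftarrow\cdots$, where the $Y_n$ form a nested
cofinal sequence of connected neighborhoods of infinity and base points are
moved along the ray. We call $Y$ \emph{semistable} if this tower is
pro-isomorphic to a tower of epimorphisms. This amounts to the Mittag-Leffler
condition: for each $n$, the image of $\pi_1(Y_m)$ in $\pi_1(Y_n)$ is the same
for all large $m$. The pro-group is then independent of the ray.

A proper cellular map $f:X\to Y$ is a \emph{proper $2$-equivalence} if, for some
proper cellular map $g:Y\to X$, both $gf|X^1$ and $fg|Y^1$ are properly
homotopic to the inclusions of the $1$-skeleta. Such maps preserve the number of
ends, semistability and the fundamental pro-group, as do proper homotopy
equivalences. For a finitely presented group $G$, these three notions refer to
the universal cover of a finite $2$-complex with fundamental group $G$, and the
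choice of complex is immaterial \cite[Ch.~16]{Geo}.

\begin{definition}
Let $G$ and $H$ be finitely presented groups. They are \emph{proper
$2$-equivalent} if they are the fundamental groups of finite $2$-complexes whose
universal covers are related by a proper $2$-equivalence. The group $G$ is
\emph{properly $3$-realizable} (P3R) if it is the fundamental group of a finite
$2$-complex whose universal cover is proper homotopy equivalent to a
$3$-manifold $M$, possibly with boundary.
\end{definition}

We may take these finite complexes to be simplicial, since a homotopy
equivalence of finite complexes lifts to a proper homotopy equivalence.

The result in question is \cite[Thm.~5.1]{CLQR}, stated below as Theorem
\ref{main}. It says that the fundamental pro-group of a $1$-ended semistable P3R
group is a tower of projections between finitely generated free groups, and that
the group is proper $2$-equivalent to exactly one of $\Z^3$, $\Z^2$ and
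$\F_2\times\Z$, where $\F_k$ denotes the free group of rank $k$. The first
conclusion had been obtained in \cite{FLR} with the qsf property in place of
semistability.

The proof in \cite{CLQR} describes the manifold $M$ by means of the Poincar\'e
Conjecture and the work of Brin and Thickstun \cite{BT1,BT2}. It then studies
the number of planes in $\partial M$ with the help of theorems of Farrell
\cite{Far} and Bowditch \cite{B}, and concludes with a classification of proper
$1$-types from \cite{CLMQ}. None of these results is used here, and we need no
description of $M$ or of $\partial M$. In $\S\ref{basics}$ we construct the
required proper $2$-equivalences directly. In $\S\ref{rank}$ we show that the
rank at infinity is $0$, $1$ or $\infty$, with no reference to manifolds. In
$\S\ref{p3r}$ we find neighborhoods of infinity in $M$ whose fundamental groups
have cohomological dimension at most $1$. Apart from elementary algebraic and
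PL topology, and the triangulability of $3$-manifolds, we rely on four classical
facts.

\begin{enumerate}[(A)]
\item (Nielsen; see \cite[Prop.~I.2.12]{LS}.) If $p:P\to P'$ is an epimorphism
of finitely generated free groups, then $P=Q*Q'$, where $p|Q$ is an isomorphism
onto $P'$ and $p(Q')=1$.
\item (Loop theorem; see \cite[Thm.~4.2]{He}.) If $S$ is a connected surface in
the boundary of a $3$-manifold $W$ and $\pi_1(S)\to\pi_1(W)$ is not injective,
then some essential simple closed curve of $S$ bounds a properly embedded disk
in $W$.
\item (Poincar\'e--Lefschetz duality; see \cite[$\S2$]{W}.) If $W$ is a compact
oriented $3$-manifold and $\partial W$ is the union of compact surfaces $S,S'$
meeting in their common boundary, then $H^2(W,S;A)\cong H_1(W,S';A)$ for every
local coefficient system $A$.
\item (Stallings--Swan \cite{St,Sw}.) A group $\pi$ with $H^2(\pi;A)=0$ for
every $\Z\pi$-module $A$ is free.
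\end{enumerate}

\section{Some basic facts. Towers and proper $2$-equivalences}\label{basics}

A tower is called \emph{telescopic} if its terms are free groups on finite bases
$D_0\subseteq D_1\subseteq\cdots$ and its $n$th bonding map is the identity on
$D_{n-1}$ and kills $D_n-D_{n-1}$. We begin with an algebraic lemma, whose first
assertion goes back to \cite{L}.

\begin{lemma}\label{towers}
A tower $P_0\leftarrow P_1\leftarrow\cdots$ of epimorphisms between finitely
generated free groups is telescopic. Two such towers are pro-isomorphic if and
only if they have the same \emph{rank}
\begin{equation}\label{r}
r=\sup_n\operatorname{rank}P_n
 =\dim_{\Z_2}\varinjlim\operatorname{Hom}(P_n,\Z_2).
\end{equation}
\end{lemma}

\begin{proof}
By (A), any basis of $P_n$ lifts to part of a basis of $P_{n+1}$ whose remaining
elements are killed. So the tower is telescopic, and the equality in \eqref{r}
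follows. If $r$ is finite, the tower is eventually constant with value $\F_r$.
Otherwise, it has a subsequence in common with the tower of projections
$\F_1\leftarrow\F_2\leftarrow\cdots$. Thus $r$ determines the pro-isomorphism
type. Conversely, the last term of \eqref{r} is a pro-isomorphism invariant.
\end{proof}

The next result is of a familiar kind in proper homotopy theory; compare
\cite[Prop.~6.2]{CLMQ} and \cite[Prop.~2.9]{CLQR}. We prove it by the usual
cell-by-cell construction.

\begin{proposition}\label{realize}
Let $X$ and $Y$ be $1$-ended, simply connected, locally finite simplicial
$2$-complexes. If their fundamental pro-groups, for some base rays, are
pro-isomorphic, then $X$ and $Y$ are proper $2$-equivalent.
\end{proposition}

\begin{proof}
Take connected subcomplexes $X=X_0\supset X_1\supset\cdots$ with empty
intersection, each containing all but finitely many simplices. Parametrize the
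base ray $\omega$ so that $\omega([n,\infty))\subset X_n$, and put
$P_n=\pi_1(X_n,\omega(n))$. Define $Y_n$ and $Q_n$ likewise. After passing to
subsequences, there are homomorphisms
\[
\varphi_n:P_n\to Q_n,\qquad \psi_n:Q_n\to P_{n-1}
\]
which commute with the bonding maps and whose composites $\psi_n\varphi_n$ and
$\varphi_{n-1}\psi_n$ are bonding maps. As $P_0$ and $Q_0$ are trivial, we can
keep $X_0=X$ and $Y_0=Y$; we read the index $-1$ as $0$.

The \emph{depth} $d(\sigma)$ of a simplex of $X$ is the largest $n$ with
$\sigma\subset X_n$. For each vertex $v$, choose a path in $X_{d(v)}$ from
$\omega(d(v))$ to $v$. These paths and segments of $\omega$ close up any edge
path $\alpha$ in $X_n$ to a loop, whose class we call the \emph{label}
$[\alpha]_n\in P_n$. Labels respect concatenation and the bonding maps. For
fixed endpoints, they give a bijection between $P_n$ and the homotopy classes of
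paths in $X_n$. We label the edge paths of $Y_n$ in the same way.

Let $f$ send each vertex $v$ to any vertex of $Y_{d(v)}$, and each edge $e$ of
depth $n$ to an edge path in $Y_n$ with the appropriate endpoints and label
$\varphi_n[e]_n$. Then $[f\alpha]_n=\varphi_n[\alpha]_n$ for every edge path
$\alpha$ in $X_n$. In particular, the boundary of a triangle of depth $n$ goes
to a loop which contracts in $Y_n$. So $f$ extends to a cellular map $X\to Y$
with $f(X_n)\subset Y_n$ for all $n$, and such a map is proper. In the same way,
the $\psi_n$ give a proper cellular map $g:Y\to X$ with $g(Y_n)\subset X_{n-1}$
and $[g\beta]_{n-1}=\psi_n[\beta]_n$.

Join each vertex $v$ to $gf(v)$ by an edge path $h_v$ in $X_{d(v)-1}$ with
trivial label. If $e$ is an edge of depth $n$ from $v$ to $w$, then $e\cdot h_w$
and $h_v\cdot gf(e)$ both have label $[e]_{n-1}$, so they are homotopic in
$X_{n-1}$ relative to their endpoints. These homotopies assemble into a homotopy
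from the inclusion of $X^1$ to $gf|X^1$. It carries $X_n^1\times[0,1]$ into
$X_{n-1}$, and hence is proper. The same argument applies to $fg$.
\end{proof}

\section{The first cohomology of the end}\label{rank}

In this section $X$ is the universal cover of a finite simplicial complex with
$1$-ended fundamental group $G$, and (co)homology has $\Z_2$ coefficients unless
others are shown. Paths, loops and rays are edge paths, and distances are
measured in $X^1$. For a set of vertices $K$, we write $X-K$ for the subcomplex
spanned by the other vertices. The first cohomology of the end is
$H^1_e(X)=\varinjlim H^1(X-K)$, where $K$ runs over the finite sets.

\begin{proposition}\label{trichotomy}
The dimension of $H^1_e(X)$ is $0$, $1$ or $\infty$.
\end{proposition}

This is due to Farrell \cite{Far} when $G$ has an element of infinite order, and
in general it follows from Bowditch's characterization of virtual surface groups
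\cite[Thm.~0.1]{B}. The corresponding step \cite[Cor.~5.11]{CLQR} assumes an
element of infinite order. We make no such assumption, which is of some interest
now that an infinite finitely presented periodic group has been announced
\cite{O}. Our proof borrows the idea, found in \cite{B}, of treating an
invariant class as a winding number. It also needs the following lemma, of which
much stronger forms are known \cite{AH}.

\begin{lemma}\label{rays}
For every integer $c\geq0$ there are three proper rays in $X$ at pairwise
distance greater than $c$.
\end{lemma}

\begin{proof}
Translate the midpoints of longer and longer geodesic segments into a fixed
finite set. A diagonal subsequence gives a geodesic line $\ell$. Let $N$, $N_+$
and $N_-$ be the sets of vertices within distance $c$ of $\ell$, of its tail
$\ell([c+1,\infty))$ and of its tail $\ell((-\infty,-c-1])$, respectively. Then
$N_+$ and $N_-$ are at distance at least $2$, and $N_0=N-(N_+\cup N_-)$ is
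finite. If $X-N$ has an infinite component, a proper ray in it and the two tails
are as required.

Suppose that all components of $X-N$ are finite. Then $N_0$ and the components
adjacent to it contain only finitely many vertices. Since $X$ is $1$-ended, some
path from $N_+$ to $N_-$ avoids these vertices. Let $\alpha$ be a shortest one.
Its interior vertices lie in a single component $U$ of $X-N$, which is not
adjacent to $N_0$. Let $z$ be the $1$-cochain which equals $1$ exactly on the
edges between $U$ and $N_+$. A triangle containing such an edge has its third
vertex in $U\cup N_+$, so it contains exactly two of them. Thus $z$ is a
cocycle. But $z$ takes the value $1$ on the loop formed by $\alpha$ and a return
path in $N$, which is impossible as $X$ is simply connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trichotomy}]
Assume that $H^1_e(X)$ has finite dimension $r$, and put $V=\Z_2^r$. The
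elements of a basis are the coordinates of a class $\xi\in H^1_e(X;V)$. This
class is represented by homomorphisms $H_1(X-K)\to V$ with $K$ finite. Any two
representatives agree outside a larger finite set, and every representative is
onto, because the coordinates of $\xi$ are independent.

Since $H^1_e(X)$ is a finite set, a subgroup $G_0\leq G$ of finite index fixes
$\xi$. It acts freely on $X$, so we can choose a representative
$u_x:H_1(X-K_x)\to V$ of $\xi$ for every vertex $x$, equivariantly under $G_0$.
There are finitely many $G_0$-orbits of edges. Hence there is an integer $c$
such that, for all adjacent vertices $x$ and $y$, the sets $K_x$ and $K_y$ lie
within distance $c$ of $x$, and $u_x=u_y$ on all loops at distance greater than
$c$ from $x$.

Let $R$ be a proper ray, and let $\gamma$ be a loop at distance greater than $c$
from $R$. Then $u_x(\gamma)$ does not change as $x$ moves along $R$. Moreover,
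$\gamma$ bounds a finite $2$-chain in $X$, and this chain misses $K_x$ once $x$
is far enough along $R$. Therefore
\begin{equation}\label{winding}
u_{R(0)}(\gamma)=0.
\end{equation}

By Lemma \ref{rays}, there are proper rays $R_1,R_2,R_3$ whose $c$-neighborhoods
$N_1,N_2,N_3\subset X^0$ are pairwise disjoint. Choose a finite set $K$ so that
the three maps $u_{R_i(0)}$ restrict to the same map $u:H_1(X-K)\to V$. After
adding finitely many vertices of each $N_i$ to $K$, we may assume that $N_i-K$
is the $c$-neighborhood of a tail of $R_i$, and so spans a connected subcomplex.
By \eqref{winding}, \emph{$u$ kills every loop in $X-K$ which misses one of the
$N_i$.}

Fix vertices $x_i\in N_i-K$. By an \emph{$ij$-path} we mean a path in $X-K$
between $x_i$ and $x_j$ which misses $N_k$ for all $k\notin\{i,j\}$. Thus $u$
kills every $ii$-path, and the sum of any two $ij$-paths. For each pair $i<j$,
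fix one $ij$-path $\alpha_{ij}$, if there is any.

Now let $\gamma$ be a loop in $X-K$ with $u(\gamma)\neq0$, so that $\gamma$
meets all the $N_i$. At each visit of $\gamma$ to a vertex of some $N_i$, insert
a path in $N_i-K$ to $x_i$ followed by its reverse. This expresses the cycle
$\gamma$ as a sum of $ij$-paths. Discarding the $ii$-paths and replacing the
others by the $\alpha_{ij}$ does not change its value under $u$. The only
non-empty sum of distinct $\alpha_{ij}$ which is a cycle is
$\alpha_{12}+\alpha_{23}+\alpha_{13}$. So $u$ takes at most one non-zero value
on loops. As $u$ is onto, $r\leq1$.
\end{proof}

\section{The case of properly $3$-realizable groups}\label{p3r}

A $1$-ended finitely presented group is \emph{of telescopic type at infinity} if
its fundamental pro-group is pro-isomorphic to a telescopic tower. We can now
state the theorem of C\'ardenas, Lasheras, Quintero and Roy.

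\begin{theorem}[{\cite[Thm.~5.1]{CLQR}}]\label{main}
Every $1$-ended finitely presented P3R group $G$ which is semistable at infinity
is of telescopic type at infinity, and is proper $2$-equivalent to exactly one
of $\Z^3$, $\Z^2$ and $\F_2\times\Z$.
\end{theorem}

What remains is to produce the free groups. This is done in the next subsection,
where no group action is involved.

\subsection{The fundamental pro-group of a semistable simply connected
$3$-manifold}

Let $M$ be a $1$-ended, simply connected, semistable $3$-manifold with arbitrary
boundary. We triangulate and orient it. From now on, a \emph{neighborhood of
infinity} is a connected PL $3$-submanifold $B$, closed as a subset of $M$, such
that $M-B$ has compact closure and the frontier $\Fr B$ is a compact surface
properly embedded in $M$. Thus $\partial B=\Fr B\cup(B\cap\partial M)$. There is
such a $B$ outside any compact set: remove the interior of a regular
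neighborhood of a large finite subcomplex and keep the unbounded component.

We call $B$ \emph{tight} if $\pi_1(B')\to\pi_1(B)$ is onto for every
neighborhood of infinity $B'\subset B$. Tight neighborhoods are found by
compressing frontiers, a standard device in the study of ends of $3$-manifolds
(compare \cite{BT1,BT2}).

\begin{lemma}\label{tight}
Every compact set $K\subset M$ misses some tight neighborhood of infinity.
\end{lemma}

\begin{proof}
Let $U$ be the unbounded component of $M-K$. Call a neighborhood of infinity
$B\subset U$ \emph{good} if $\pi_1(B')$ and $\pi_1(B)$ have the same image in
$\pi_1(U)$ for every neighborhood of infinity $B'\subset B$, the base point
being any point of $B'$. Good neighborhoods exist by the Mittag-Leffler
condition. Choose one which minimizes $\sum_S(2-\chi(S))^2$, where $S$ runs over
the components of $\Fr B$.

Cut $U$ along $\Fr B$, and suppose that some $S$ is not $\pi_1$-injective in one
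of the two adjacent pieces. By (B), that piece contains a properly embedded disk
$D$ whose boundary is essential in $S$. If $D\subset B$, we cut $B$ along $D$
and keep the unbounded component. It is good because it lies in $B$. Otherwise,
we add to $B$ a $2$-handle with core $D$. This does not change the image of the
fundamental group in $\pi_1(U)$, and every neighborhood of infinity contains one
lying in $B$, so the result is again good. In both cases the new frontier arises
by compressing $S$ and perhaps discarding components. The compression either
lowers $2-\chi(S)$ by $2$ or splits it into two positive summands. This
contradicts minimality.

Hence van Kampen's theorem presents $\pi_1(U)$ as the fundamental group of a
graph of groups, with injective edge maps, in which $\pi_1(B)$ is a vertex
group. So $\pi_1(B)\to\pi_1(U)$ is injective. Since $B$ is good, it follows that
$B$ is tight.
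\end{proof}

\begin{lemma}\label{vanishing}
If $B$ is tight, then $H^2(B,\partial B;A)=0$ for every local coefficient system
$A$ on $B$.
\end{lemma}

\begin{proof}
By Lemma \ref{tight}, there is a cofinal sequence $B=B_0\supset B_1\supset\cdots$
of tight neighborhoods of infinity with $B_{n+1}\cap\Fr B_n=\emptyset$.
Triangulate $B$ so that they are subcomplexes. The closure $W_n$ of
$B_n-B_{n+1}$ is a compact $3$-manifold, whose boundary is the union of
$W_n\cap\partial B_n$ and $\Fr B_{n+1}$. Put $Z_0=\partial B$ and
$Z_{n+1}=Z_n\cup W_n$, so that $W_n\cap Z_n=W_n\cap\partial B_n$. By excision
and (C),
\begin{align*}
H^2(Z_{n+1},Z_n;A)&\cong H^2(W_n,W_n\cap\partial B_n;A)\\
&\cong H_1(W_n,\Fr B_{n+1};A)\cong H_1(B_n,B_{n+1};A).
\end{align*}
The last group is zero, since the tightness of $B_n$ makes the pair
$(B_n,B_{n+1})$ $1$-connected.

Let $z$ be a simplicial $2$-cocycle on $B$ which vanishes on $Z_0$. By
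induction, there are $1$-cochains $b_n$, supported on the edges of $Z_{n+1}$ not
in $Z_n$, such that $z-\delta(b_0+\dots+b_n)$ vanishes on $Z_{n+1}$. Their
supports are disjoint, so $b=\sum_n b_n$ is a cochain. It vanishes on
$\partial B$, and $\delta b=z$.
\end{proof}

\begin{proposition}\label{free}
If $B$ is tight, then $\pi=\pi_1(B)$ is a finitely generated free group.
\end{proposition}

\begin{proof}
We first show that every compact component of $\partial B$ is a sphere. Let
$M^+$ be $M$ with an open collar attached along $\partial M$, and let
$Y=M^+-(B-\partial B)$. This is a $3$-manifold with boundary $\partial B$. In
the exact sequence
\[
H^1(M^+;\Z_2)\longrightarrow H^1(Y;\Z_2)\longrightarrow
H^2(M^+,Y;\Z_2)\cong H^2(B,\partial B;\Z_2)
\]
the outer terms vanish, by simple connectivity and Lemma \ref{vanishing}. So
$H_1(Y;\Z_2)=0$. A closed surface in $\partial Y$ other than a sphere would
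contain two curves crossing exactly once. They would bound finite mod $2$ chains
in $Y$, and in general position these would meet in a $1$-chain whose boundary
is a single point. This is impossible.

Now let $A$ be a $\Z\pi$-module, and consider the maps
\[
H^2(\pi;A)\longrightarrow H^2(B;A)\longrightarrow
H^2(\partial B;A)=\prod_\Sigma H^2(\Sigma;A),
\]
where $\Sigma$ runs over the components of $\partial B$. The first map is
injective, because a $K(\pi,1)$ is obtained from $B$ by attaching cells of
dimension at least $3$. The second is injective by Lemma \ref{vanishing}. On the
other hand, the composite is zero. Indeed, a non-compact $\Sigma$ has the
homotopy type of a graph, while a compact $\Sigma$ is a sphere and so is
null-homotopic in $K(\pi,1)$. Hence $H^2(\pi;A)=0$, and $\pi$ is free by (D).

Finally, since $H_1(M;\Z)=0$, the Mayer--Vietoris sequence shows that
$H_1(\Fr B;\Z)\to H_1(B;\Z)$ is onto. As $\Fr B$ is compact, $\pi$ has finite
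rank.
\end{proof}

We close by putting the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be the universal cover of a finite simplicial $2$-complex with
fundamental group $G$, chosen to be proper homotopy equivalent to a $3$-manifold
$M$. Then $M$ is $1$-ended, simply connected and semistable. By Lemma
\ref{tight}, it has a nested cofinal sequence of tight neighborhoods of infinity
$B_n$, and the fundamental pro-group of $G$ is represented by
\[
\pi_1(B_0)\longleftarrow\pi_1(B_1)\longleftarrow\pi_1(B_2)\longleftarrow\cdots.
\]
The bonding maps are onto by tightness, and the groups are finitely generated
and free by Proposition \ref{free}. So $G$ is of telescopic type at infinity, by
Lemma \ref{towers}. By \eqref{r}, the rank of this tower is
$\dim H^1_e(X;\Z_2)$, which is $0$, $1$ or $\infty$ by Proposition
\ref{trichotomy}.

The fundamental pro-groups of $\Z^3$, $\Z^2$ and $\F_2\times\Z$ are those of
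$\R^3$, $\R^2$ and $T\times\R$, where $T$ is the $4$-valent tree. The first two
are the constant towers of ranks $0$ and $1$. For the third, let $T_n$ be the
open ball of radius $n\geq1$ about a fixed vertex. The complement of
$T_n\times(-n,n)$ consists of $T\times[n,\infty)$ and $T\times(-\infty,-n]$,
joined by a strip $C\times[-n,n]$ for each of the $4\cdot3^{n-1}$ components $C$
of $T-T_n$. It therefore has the homotopy type of a graph with two vertices
joined by $4\cdot3^{n-1}$ edges. Every component of $T-T_n$ contains one of
$T-T_{n+1}$, so the bonding maps are onto. This is a telescopic tower of rank
$\infty$.

By Lemma \ref{towers}, the fundamental pro-group of $G$ is pro-isomorphic to
that of exactly one of these three $1$-ended groups. Proposition \ref{realize}
shows that $G$ is proper $2$-equivalent to that group. It is not proper
$2$-equivalent to either of the others, since proper $2$-equivalences preserve
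the fundamental pro-group.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S. Albrechtsen and M. Hamann, \emph{A coarse Halin Grid Theorem
with applications to quasi-transitive, locally finite graphs},
arXiv:2507.12973.

\bibitem{B} B. H. Bowditch, \emph{Planar groups and the Seifert conjecture},
J. Reine Angew. Math. 576 (2004), 11--62.

\bibitem{BT1} M. G. Brin and T. L. Thickstun, \emph{Open, irreducible
$3$-manifolds which are end $1$-movable}, Topology 26 (1987), 211--233.

\bibitem{BT2} M. G. Brin and T. L. Thickstun, \emph{$3$-manifolds which are end
$1$-movable}, Mem. Amer. Math. Soc. 81 (1989), no.~411.

\bibitem{CLMQ} M. C\'ardenas, F. F. Lasheras, F. Muro and A. Quintero,
\emph{Proper L--S category, fundamental pro-groups and $2$-dimensional proper
co-H-spaces}, Topology Appl. 153 (2005), 580--604.

\bibitem{CLQR} M. C\'ardenas, F. F. Lasheras, A. Quintero and R. Roy,
\emph{A topological equivalence relation for finitely presented groups},
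arXiv:2002.01209.

\bibitem{Far} F. T. Farrell, \emph{The second cohomology group of $G$ with
$\Z_2G$ coefficients}, Topology 13 (1974), 313--326.

\bibitem{FLR} L. Funar, F. F. Lasheras and D. Repov\v{s}, \emph{Groups which are
not properly $3$-realizable}, Rev. Mat. Iberoam. 28 (2012), 401--414.

\bibitem{Geo} R. Geoghegan, \emph{Topological methods in group theory}, Graduate
Texts in Mathematics 243, Springer, 2008.

\bibitem{He} J. Hempel, \emph{$3$-manifolds}, Annals of Mathematics Studies 86,
Princeton University Press, 1976.

\bibitem{L} F. F. Lasheras, \emph{Ascending HNN-extensions and properly
$3$-realisable groups}, Bull. Austral. Math. Soc. 72 (2005), 187--196.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory},
Springer, 1977.

\bibitem{O} OpenAI, \emph{An infinite finitely presented periodic group},
preprint, September 2026, \texttt{github.com/openai/math}.

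\bibitem{St} J. R. Stallings, \emph{On torsion-free groups with infinitely many
ends}, Ann. of Math. 88 (1968), 312--334.

\bibitem{Sw} R. G. Swan, \emph{Groups of cohomological dimension one},
J. Algebra 12 (1969), 585--610.

\bibitem{W} C. T. C. Wall, \emph{Surgery on compact manifolds}, 2nd ed.,
Mathematical Surveys and Monographs 69, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
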